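# Non-vanishing Massey products on every curve of genus at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $\ell>3$, Bleher, Chinburg and Gillibert constructed hyperelliptic curves over number fields with rational $\ell$-torsion and a non-vanishing triple Massey product mod $\ell$. We show that every curve of genus at least 2 over a finitely generated field has a non-vanishing Massey product over every finite extension containing a certain explicit field. This holds for every prime $\ell$ different from the characteristic. For hyperelliptic curves and odd $\ell$, rationality of the $\ell$-torsion is already enough. Over number fields and finite fields we compute the least order of such a product and determine which orders occur. We also give explicit equations.

## 1. Introduction

Throughout, $\ell$ is a prime, $k=\mathbb Z/\ell$, and $F$ is a field of characteristic $\neq\ell$, with separable closure $\bar F$ and absolute Galois group $G_F$. Curves are smooth, projective and geometrically connected. We write $J$ for the Jacobian of a curve $X$.

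A *Massey product of order $n\ge3$ on $X$* is a set $\langle\chi_1,\dots,\chi_n\rangle\subseteq H^2(\pi_1(X),k)$ with $\chi_i\in H^1(\pi_1(X),k)$. It is *essential* if it is non-empty and does not contain $0$. Let $\nu(X)$ be the least order of an essential product, or $\infty$ if there is none.

### Previous results

The group $G_F$ has no essential triple products, by work of Matzri, Efrat–Matzri and Mináč–Tân (see [MT]). It has no essential products of any order if $F$ is a number field (Harpaz–Wittenberg [HW]) or, trivially, a finite field.

Bleher, Chinburg and Gillibert [BCG1] showed that curves over $\bar F$ have no essential products. They also treated triple products on elliptic curves for odd $\ell$. In higher genus, the best result I know of is the following.

> **Theorem** [BCG2, Theorem 1.1]. For $\ell>3$ and $g\geq2$ there are infinitely many pairs $(F,X)$, with $F$ a number field and $X/F$ hyperelliptic of genus $g$, such that $J[\ell]$ is rational over $F$ and $X$ has an essential triple product.

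Their curves come from Hilbert's irreducibility theorem and are not explicit.

### New results

From now on $X$ has genus $g\ge2$. Let $\Pi$ be the maximal pro-$\ell$ quotient of $\pi_1(X_{\bar F})$, and let $I\subset k[[\Pi]]$ be the augmentation ideal. The Zassenhaus filtration and its finite quotients are
$$\Pi_n=\{x\in\Pi: x-1\in I^n\},\qquad Q_n=\Pi/\Pi_n .$$
Let $F_n$ be the fixed field of the kernel of the outer action $G_F\to\operatorname{Out}(Q_n)$. This gives a tower of finite Galois extensions
$$F=F_1\subseteq F_2=F(J[\ell])\subseteq F_3\subseteq\cdots,$$
with $[F_n:F]$ bounded in terms of $g,\ell,n$. The *depth* of $X$ is $d(X)=\sup\{n:F_n=F\}$.

**Theorem A.** *Let $n\ge3$ and suppose that $F_n=F$.*

1. *If $F_{n+1}\ne F$, then $X$ has an essential Massey product of order $n$.*
2. *If $F_{n+1}=F$ and $G_F$ has no essential product of order $n$, then neither has $X$.*

The prime $\ell$ may be $2$ or $3$, and no rational point is needed.

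**Corollary B.** *Let $X$ be any curve of genus $\ge2$ over a finitely generated field $F$, and let $E$ be any finite extension of $F_3$. Then $X_E$ has an essential product of order $d(X_E)$, and*
$$3\le d(X_E)\le\#\mu_{\ell^\infty}(E)<\infty .$$
*These orders are unbounded as $E$ varies. If $F$ is a number field or a finite field, then $\nu(X_E)=d(X_E)$.*

Put $\ell^*=\ell$ for odd $\ell$, and $\ell^*=4$ for $\ell=2$.

**Theorem C.** *If $X$ is hyperelliptic, then $F_3=F(J[\ell^*])$. If moreover $\ell$ is odd, then $F_n=F_{n+1}$ for all even $n$. In particular, every hyperelliptic curve over a finitely generated field with rational $J[\ell^*]$ has an essential Massey product.*

The next theorem makes the theorem of [BCG2] explicit and extends it to $\ell=2,3$. For odd $\ell$ it uses the smallest field over which $J[\ell]$ is rational.

**Theorem D.** *Let $N$ be an integer, and let $p\nmid6(g-1)$ be a prime dividing $N$ exactly once. For every prime $\ell\ne p$, the curve*
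$$X_N:\quad y^2=(x^3-N)(x^{2g-2}-1)$$
*has an essential triple product over $\mathbb Q(J[\ell^*])$.*

If $N$ has two such prime factors, one curve works for all $\ell$. An example is $y^2=(x^3-35)(x^2-1)$.

**Theorem E.** *Fix $\ell$, $g\ge2$ and $n\ge3$. Consider curves of genus $g$ over number fields with rational $J[\ell]$ and $\nu(X)=n$.*

1. *A hyperelliptic such curve exists if and only if $n$ is odd or $\ell=2$.*
2. *If $g\ge3$, such a curve always exists.*

*In each case of existence there are infinitely many geometric isomorphism classes. Statements (1) and (2) also hold with finite fields in place of number fields.*

Theorem A(1) is false in genus one. Take $\ell=3$ and an elliptic curve over $\mathbb F_{49}$ whose Frobenius is multiplication by $7$. It has depth $3$, but no essential triple product by [BCG1, Theorem 1.1 and Lemma 5.1]. In higher genus, we make no claim about Massey products over fields not containing $F_3$.

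### Method and credit

Johnson homomorphisms are related to Massey products of mapping tori by work of Johnson and Kitano [K]. Morishita and Terashima [MoT] give a pro-$\ell$ analogue. The difficulty here is that a product may be empty, or its indeterminacy may absorb the Johnson invariant.

We control the indeterminacy by a commutator argument extending [BCG2, Proposition 2.10]. The main new step is Proposition 3.4, which shows that a derivation invisible to all the resulting tests is inner. The proof of Theorem A(2) follows the pattern of [BCG1, §§3–4].

## 2. Standard facts

All homomorphisms are continuous. Let $\Gamma$ be the quotient of $\pi_1(X)$ by the kernel of $\pi_1(X_{\bar F})\to\Pi$. Then
$$1\to\Pi\to\Gamma\to G_F\to1$$
is exact, and every homomorphism from $\pi_1(X)$ to a finite $\ell$-group factors through $\Gamma$.

**(F1) Dwyer's criterion** [D, Theorem 2.4]. Let $\mathfrak n$ be the space of strictly upper triangular $(n+1)\times(n+1)$ matrices over $k$. Put $U=U_{n+1}=1+\mathfrak n$ and $Z=1+\mathfrak n^n$. The *superdiagonal* of a homomorphism to $U$ or $U/Z$ is the list of its $(i,i+1)$ entries.

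The product $\langle\chi_1,\dots,\chi_n\rangle$ is non-empty if and only if some homomorphism $\Gamma\to U/Z$ has superdiagonal $(\chi_i)$. It contains $0$ if and only if some homomorphism $\Gamma\to U$ does. Conjugation by diagonal matrices shows that both conditions are unchanged when the $\chi_i$ are multiplied by non-zero scalars.

**(F2) The graded group algebra.** The group $\Pi$ is the pro-$\ell$ group with generators $a_i,b_i$ ($1\le i\le g$) and relation $\prod[a_i,b_i]=1$, and $\Pi^{\rm ab}=T_\ell J$. Let $x_i,y_i$ be the classes of $a_i,b_i$ in $H=Q_2=I/I^2$. Then
$$A:=\bigoplus_j I^j/I^{j+1}=\mathsf T(H)/(\omega),\qquad \omega=\sum_i(x_i\otimes y_i-y_i\otimes x_i),$$
where $\mathsf T(H)$ is the tensor algebra (see [La], [MPQT]). The words in the $x_i,y_i$ with no subword $x_1y_1$ form a basis of $A$.

The map $x\mapsto x-1$ embeds $L_j=\Pi_j/\Pi_{j+1}$ in $A_j$, and $A$ is the restricted enveloping algebra of $L=\bigoplus L_j$ [Q]. Hence $A$ is a Hopf algebra whose space of primitive elements is $L$ [MM, §6].

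**(F3) Johnson homomorphisms** (see [MoT, §2]). For $j\geq1$ let $\mathcal A_j$ be the group of automorphisms of $\Pi$ acting trivially on $Q_{j+1}$. For $\phi\in\mathcal A_j$, the map $\phi-1$ induces a derivation $\tau_j(\phi)$ of $A$ of degree $j$. It sends $\bar x\in H$ to the class of $\phi(x)x^{-1}$ in $L_{j+1}$.

The map $\tau_j$ is an $\operatorname{Aut}(\Pi)$-equivariant homomorphism with kernel $\mathcal A_{j+1}$, and
$$\tau_{i+j}([\phi,\psi])=[\tau_i(\phi),\tau_j(\psi)].$$
Conjugation by $x\in\Pi_j$ lies in $\mathcal A_j$ and has image $\operatorname{ad}\bar x$.

**(F4) Families** [SGA1, Exposés XII–XIII]. Let $S$ be a connected regular scheme on which $\ell$ is invertible. A smooth proper family of curves over $S$ with a section has a monodromy representation $\pi_1(S)\to\operatorname{Aut}(\Pi)$, compatible with base change. Over a field it lifts the outer Galois action. Over a complex variety it extends the topological monodromy.

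## 3. A criterion for a derivation to be inner

Let $V=H^*$, and write $P^0\subseteq V$ for the annihilator of a subspace $P\subseteq H$. For $v\in V$ put $\hat v=(1\otimes v)(\omega)\in H$. The map $v\mapsto\hat v$ is an isomorphism, and $u\cdot v=u(\hat v)$ is a symplectic form on $V$.

Reversal of words is an anti-automorphism of $A$, so each statement below has a mirror image with left and right exchanged.

Let $P\subseteq H$ be a subspace and let $M=A/PA$, a graded right $A$-module. It is the quotient of $\mathsf T(H)$ by $\mathsf N=P\,\mathsf T(H)+(\omega)$. For $j\ge1$ we have $\mathsf N_{j+1}=\mathsf N_j\otimes H+H^{\otimes(j-1)}\otimes\omega$. Therefore
$$\ker(M_j\otimes H\to M_{j+1})=\{m\omega:m\in M_{j-1}\}\qquad(j\ge1),\tag{3.1}$$
where $m\omega=\sum(mx_i\otimes y_i-my_i\otimes x_i)$. Note that $(1\otimes v)(m\omega)=m\hat v$.

**Lemma 3.1.** *Suppose $\dim P\le2$, and let $R\subsetneq H$ be a subspace. The map $M_j\otimes R\to M_{j+1}$ is injective if $j\ge2$. It is also injective if $j=1$ and $\dim P+\dim R<2g$.*

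*Proof.* By (3.1), an element of the kernel has the form $m\omega$, with $m\hat v=0$ for all $v\in R^0$.

If $j=1$, then $m$ is a scalar. Since $\dim R^0>\dim P$, some such $\hat v$ lies outside $P$, so $m=0$. This covers every line $R$, because $2g\ge4$.

If $j\ge2$, choose $0\ne v\in R^0$. By induction the lemma holds for $j-1$ and the line $k\hat v$, so again $m=0$. ∎

We record two consequences. Taking $P=0$ in the mirror image gives:

**(3.2)** Left multiplication by a non-zero $z\in H$ is injective on $A$. If $z,z',z''\in H$ are linearly independent, the sum $zA+z'A+z''A$ is direct.

Taking $P=R=kz$ shows that if $e$ is homogeneous of positive degree and $ez\in zA$, then $e\in zA$. Together with (3.2), this gives:

**(3.3)** If $e$ is homogeneous of positive degree and $ez\in zA$ for all $z\in H$, then $e=0$. In particular, $A$ has no non-zero central elements of positive degree.

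**Lemma 3.2.** *Suppose $\dim P\le1$ and $j\ge0$. Let $R\subseteq H$ be a subspace, and let $\lambda:R\to M_{j+1}$ be a linear map with $\lambda(z)\in M_jz$ for all $z\in R$. Then there is $m\in M_j$ with $\lambda(z)=mz$ for all $z\in R$.*

*Proof.* If $j=0$, then $\lambda$ induces an endomorphism of $R/(R\cap P)$ preserving every line. Such an endomorphism is a scalar.

Let $j\ge1$. By Lemma 3.1, for $z\ne0$ there is a unique $m_z$ with $\lambda(z)=m_zz$, and it depends only on the line $kz$. For independent $z,z'$ we have
$$(m_{z+z'}-m_z)z+(m_{z+z'}-m_{z'})z'=0.$$
Lemma 3.1 for the plane spanned by $z,z'$ gives $m_z=m_{z+z'}=m_{z'}$. ∎

A *chain* of length $n$ is a sequence $\mathbf v=(v_1,\dots,v_n)$ of non-zero elements of $V$ with $v_i\cdot v_{i+1}=0$ for all $i$. The tensor $v_1\otimes\dots\otimes v_n$ then defines a linear form $\xi\mapsto\mathbf v(\xi)$ on $A_n$. Call the chain *rigid* if none of $v_2,\dots,v_n$ is proportional to $v_1$.

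**Lemma 3.3.** *Let $P,P'\subset H$ have dimension at most $1$. If $\xi\in A_n$ is killed by every rigid chain with $v_1\in P^0$ and $v_n\in (P')^0$, then $\xi\in PA_{n-1}+A_{n-1}P'$.*

*Proof.* We first show that $\xi$ is killed by all chains with these end conditions. Suppose $v_i\in kv_1$ for some $i\ge2$. The conditions on the $i$-th entry, with the other entries fixed, are at most two linear equations. Since $2g-2\ge2$, they have a solution $u\notin kv_1$.

Writing $v_i=u+(v_i-u)$ expresses the form $\mathbf v$ as the sum of the forms of two chains. Both satisfy the end conditions and have fewer entries in $kv_1$. Induction on the number of such entries proves the claim.

Now induct on $n$. The case $n=1$ is linear duality. For $n\ge2$, put $M=A/PA$ and lift the image of $\xi$ in $M_n$ to $\tilde\xi\in M_{n-1}\otimes H$.

Let $0\neq u\in(P')^0$. The element $(1\otimes u)\tilde\xi\in M_{n-1}$ is killed by every chain of length $n-1$ with $v_1\in P^0$ and $v_{n-1}(\hat u)=0$. By induction it lies in $M_{n-2}\hat u$. Lemma 3.2 gives a single $m\in M_{n-2}$ such that
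$$(1\otimes u)\tilde\xi=m\hat u\quad\text{for all }u\in(P')^0 .$$
Thus $\tilde\xi-m\omega\in M_{n-1}\otimes P'$, and the image of $\xi$ lies in $M_{n-1}P'$. ∎

**Proposition 3.4.** *Let $n\ge3$, and let $\delta$ be a derivation of $A$ with $\delta(H)\subseteq L_n$. Suppose that, for every rigid chain $\mathbf v$ of length $n$, the linear form $z\mapsto\mathbf v(\delta z)$ on $H$ lies in $kv_1+kv_n$. Then $\delta=\operatorname{ad}a$ for some $a\in L_{n-1}$.*

*Proof.* Let $0\ne z\in H$. Lemma 3.3 with $P=P'=kz$ gives $a_z\in A_{n-1}$ with $\delta z\in a_zz+zA$.

*Step 1: one element $a$ can serve as every $a_z$.* Let $z,z'$ be independent, and let $P$ be their span. Linearity of $\delta$ gives
$$(a_{z+z'}-a_z)z+(a_{z+z'}-a_{z'})z'\in PA.$$
Lemma 3.1 with $R=P$ and $j=n-1\ge2$ shows that both coefficients lie in $PA$. Hence
$$a_z-a_{z'}\in zA+z'A.\tag{3.4}$$

Fix independent $z_1,z_2,z_3,z_4\in H$. By (3.4) we can choose $a\in A_{n-1}$ with $a-a_{z_i}\in z_iA$ for $i=1,2$. Call $z\neq0$ *good* if $a-a_z\in zA$. If $z',z''$ are good and $z,z',z''$ are independent, then (3.4) and (3.2) give
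$$a-a_z\in(zA+z'A)\cap(zA+z''A)=zA,$$
so $z$ is good. Using the pair $z_1,z_2$, every vector outside $kz_1+kz_2$ is good. Using the pair $z_3,z_4$, the remaining non-zero vectors are good.

Thus $\delta z-az\in zA$ for all $z$. By the mirror image of Lemma 3.2 with $P=0$, there is $b\in A_{n-1}$ such that $\delta z=az+zb$ for all $z\in H$.

*Step 2: $b=-a$.* Put $c=a+b$. Applying $\delta$ to the relation $\sum[x_i,y_i]=0$ gives
$$\sum_i(x_icy_i-y_icx_i)=0 .$$
By (3.1) with $P=0$, we have $\sum(x_ic\otimes y_i-y_ic\otimes x_i)=e\omega$ for some $e\in A_{n-1}$. So $zc=ez$ for all $z\in H$. Then $e=0$ by (3.3), and $c=0$ by (3.2). Hence $\delta=\operatorname{ad}a$.

*Step 3: $a$ is primitive.* Let $\Delta$ be the coproduct, and write
$$t=\Delta a-a\otimes1-1\otimes a=\sum_{i=1}^{n-2}t_i,\qquad t_i\in A_i\otimes A_{n-1-i}.$$
For $z\in H$, both $z$ and $[a,z]$ are primitive. So $t$ commutes with $z\otimes1+1\otimes z$. Suppose $t\ne0$, and take the largest $i$ with $t_i\ne0$. Comparing bidegrees gives $[t_i,z\otimes1]=0$ for all $z\in H$, contradicting (3.3). So $t=0$, and $a\in L_{n-1}$ by (F2). ∎

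## 4. Proofs of Theorem A and Corollary B

**Lemma 4.1.** *Let $n\ge2$.*

1. *An element $x\in\Pi$ centralizes $Q_n$ if and only if $x\in\Pi_{n-1}$.*
2. *An automorphism $\phi\in\mathcal A_{n-1}$ is inner on $Q_{n+1}$ if and only if $\tau_{n-1}(\phi)\in\operatorname{ad}L_{n-1}$.*
3. *If $F_n=F$, the projection $\Pi\to Q_n$ extends to a homomorphism $r:\Gamma\to Q_n$. Hence $\Gamma/\Pi_n\cong Q_n\times G_F$.*

*Proof.* If $x\in\Pi_j\setminus\Pi_{j+1}$, then $\operatorname{ad}\bar x\ne0$ by (3.3). So conjugation by $x$ lies in $\mathcal A_j\setminus\mathcal A_{j+1}$. This proves (1), and (2) follows from (1) and (F3).

For (3), let $\Gamma'\subseteq\Gamma$ be the subgroup acting trivially on $Q_n$. Then $\Gamma=\Pi\Gamma'$ because $F_n=F$, and $\Pi\cap\Gamma'=\Pi_{n-1}$ by (1).

The map $\operatorname{ad}$ is injective on $L_{n-1}$, so it has a linear left inverse. Composing this left inverse with $\tau_{n-1}$ gives a homomorphism $s:\Gamma'\to L_{n-1}$ extending the projection $\Pi_{n-1}\to L_{n-1}$. Put $r(x\sigma)=\bar x\,s(\sigma)$ for $x\in\Pi$ and $\sigma\in\Gamma'$. This is well defined. It is a homomorphism because $\Gamma'$ acts trivially on $Q_n$ and $L_{n-1}$ is central in $Q_n$. ∎

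Let $\rho:\Pi\to U$ be a homomorphism. Its linear extension maps $I^j$ into $\mathfrak n^j$, so $\rho$ kills $\Pi_{n+1}$. Similarly, a homomorphism to $U/Z$ kills $\Pi_n$. If the superdiagonal of $\rho$ is a chain $\mathbf v$, then
$$\rho(x)=1+\mathbf v(\bar x)\,e_{1,n+1}\qquad(x\in\Pi_n),\tag{4.1}$$
where $\bar x\in L_n\subseteq A_n$ and $e_{1,n+1}$ is the corner matrix unit.

The next lemma is a case of the strong Massey vanishing property of Demushkin groups, due to Mináč and Tân. We include the short proof.

**Lemma 4.2.** *Every chain $\mathbf v$ is the superdiagonal of a homomorphism $\Pi\to U$.*

*Proof.* Assign to the generators $a_i,b_i$ matrices with the required superdiagonals. The chain condition says that the relator then has value in $1+\mathfrak n^3$.

Suppose its value lies in $1+\mathfrak n^j$, with $3\le j\le n$. Choose elements $u_s\in V$, and add $u_s(x)$ to the $(s,s+j-1)$ entry of the matrix of each generator $x$. The superdiagonals are unchanged, and the value of the relator stays in $1+\mathfrak n^j$. Its $(s,s+j)$ entry changes by
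$$v_s\cdot u_{s+1}+u_s\cdot v_{s+j-1}.$$
Since $v_s\ne0$, we can take $u_1=0$ and choose $u_2,u_3,\dots$ in turn so that all these entries become zero. Induction on $j$ finishes the proof. ∎

**Proof of Theorem A(1).** Let $r:\Gamma\to Q_n$ be as in Lemma 4.1. For a rigid chain $\mathbf v$ of length $n$, put $\chi_i=v_i\circ r$. The homomorphism of Lemma 4.2 induces a map $Q_n\to U/Z$. Composing with $r$ shows that $\langle\chi_1,\dots,\chi_n\rangle$ is non-empty.

Suppose that all these products contain $0$. We show that $F_{n+1}=F$.

Every element of $G_F$ has a lift $\sigma\in\Gamma$ acting trivially on $Q_n$. Put $\delta=\tau_{n-1}(\sigma)$. Let $\mathbf v$ be a rigid chain, choose $\rho:\Gamma\to U$ with superdiagonal $(\chi_i)$, and put $C=\rho(\sigma)$. By (4.1),
$$[C,\rho(x)]=1+\mathbf v(\delta\bar x)\,e_{1,n+1}\qquad(x\in\Pi).\tag{4.2}$$

Suppose $C\in1+\mathfrak n^j$ with $1\le j\le n-1$, and let $c_s$ be its $(s,s+j)$ entry. The $(s,s+j+1)$ entry of $[C,\rho(x)]$ is then
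$$c_s\,v_{s+j}(x)-c_{s+1}\,v_s(x)\qquad(1\le s\le n-j).\tag{4.3}$$
If $j\le n-2$, these entries vanish for all $x$ by (4.2). Since $v_1$ and $v_{1+j}$ are independent, the case $s=1$ gives $c_1=c_2=0$. Since every $v_s$ is non-zero, the other cases give $c_3=c_4=\dots=0$. Thus $C\in1+\mathfrak n^{j+1}$.

By induction, $C\in1+\mathfrak n^{n-1}$. Now (4.2) and (4.3) with $j=n-1$ give
$$\mathbf v(\delta z)=c_1v_n(z)-c_2v_1(z)\qquad(z\in H).$$
This holds for every rigid chain, so $\delta\in\operatorname{ad}L_{n-1}$ by Proposition 3.4. By Lemma 4.1(2), $\sigma$ is inner on $Q_{n+1}$. Hence $F_{n+1}=F$. ∎

**Lemma 4.3.** *Let $n\geq 1$, and let $q$ be the least power of $\ell$ greater than $n$. Then $\Pi^{\rm ab}/q=J[q]$ is a quotient of $Q_{n+1}$, and $F(\mu_q)\subseteq F(J[q])\subseteq F_{n+1}$.*

*Proof.* The unipotent Jordan block in $U_{n+1}$ has order $q$. So every homomorphism $\Pi\to\mathbb Z/q$ kills $\Pi_{n+1}$. This gives the first assertion and the second inclusion. The Weil pairing gives the first inclusion. ∎

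**Proof of Theorem A(2).** By Lemma 4.1 we may work with $\Gamma/\Pi_{n+1}=Q_{n+1}\times G_F$. Let $\bar\rho$ be a homomorphism from this group to $U/Z$. Write its superdiagonal as $\chi_i=v_i+\psi_i$, with $v_i\in V$ and $\psi_i\in H^1(G_F,k)$. We need a homomorphism to $U$ with the same superdiagonal.

If some $\chi_i=0$, take the direct sum of the upper left block of $\bar\rho$ of size $i$ and its lower right block of size $n+1-i$.

Now assume that all $\chi_i\ne0$. The $3\times3$ diagonal blocks of $\bar\rho$ are homomorphisms to $U_3$. Evaluating them on the surface relator, and on commutators between the two factors, gives
$$v_i\cdot v_{i+1}=0,\qquad v_i\otimes\psi_{i+1}=v_{i+1}\otimes\psi_i .$$
The second equation leaves three cases.

* *All $v_i$ are zero.* Restricting $\bar\rho$ to $G_F$ shows that $\langle\psi_1,\dots,\psi_n\rangle$ is non-empty for $G_F$. By hypothesis it contains $0$. Inflate a corresponding homomorphism $G_F\to U$.
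* *All $\psi_i$ are zero.* Then $(v_i)$ is a chain, and Lemma 4.2 applies.
* *All $\chi_i$ are proportional.* By rescaling, assume that they all equal $v+\psi$. With $q$ as in Lemma 4.3, $v$ lifts to a character $Q_{n+1}\to\mathbb Z/q$. Since $\mu_q\subset F$, Kummer theory lifts $\psi$ to $G_F\to\mathbb Z/q$. Compose the sum of these lifts with the map $\mathbb Z/q\to U$ sending $1$ to the Jordan block. ∎

**Proof of Corollary B.** The tower of $X_E$ is $E_n=EF_n$. So $d(X_E)\ge3$, and $d(X_E)\geq n$ whenever $E\supseteq F_n$.

The number $w=\#\mu_{\ell^\infty}(E)$ is finite because $E$ is finitely generated. Lemma 4.3 with $n=w$ gives $\mu_{\ell w}\subset E_{w+1}$. Hence $d(X_E)\le w$.

Theorem A(1) now gives an essential product of order $d(X_E)$. Over number fields and finite fields, $G_E$ has no essential products, so Theorem A(2) excludes all smaller orders. ∎

## 5. Proof of Theorem C

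The hyperelliptic involution is defined over $F$ and acts by $-1$ on $\Pi^{\rm ab}$.

**The case of odd $\ell$.** This is the usual parity argument for hyperelliptic Johnson homomorphisms. The involution gives an element of $\operatorname{Out}(\Pi)$ commuting with the image of $G_F$. Lift it to $\iota\in\operatorname{Aut}(\Pi)$. Then $\iota$ acts on $A_j$ by $(-1)^j$.

Let $n$ be even. The outer action of an element of $G_{F_n}$ is represented by some $\phi\in\mathcal A_{n-1}$. The commutator $[\iota,\phi]$ is inner and lies in $\mathcal A_{n-1}$. By equivariance and Lemma 4.1(2),
$$-2\tau_{n-1}(\phi)=\tau_{n-1}([\iota,\phi])\in\operatorname{ad}L_{n-1}.$$
So $\phi$ is inner on $Q_{n+1}$, and $F_n=F_{n+1}$. In particular $F_3=F_2=F(J[\ell])$.

**The case $\ell=2$.** Lemma 4.3 gives $F(J[4])\subseteq F_3$. For the converse, assume that $J[4]$ is rational. We must show that $F_3=F$.

The group $J[2]$ consists of the even subsets of the $2g+2\ge6$ Weierstrass points, modulo complements. So all Weierstrass points are rational, and the quotient of $X$ by the involution is $\mathbb P^1_F$.

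Let $\Omega$ be the maximal unramified pro-$2$ extension of $\bar F(X)$. It is Galois over $F(\mathbb P^1)$, and $\Gamma=\operatorname{Gal}(\Omega/F(X))$. The non-trivial inertia groups in $\operatorname{Gal}(\Omega/\bar F(\mathbb P^1))$ have order $2$ and belong to the places above Weierstrass points. Let $\Sigma$ be the set of their generators.

Since $\mathbb P^1_{\bar F}$ is simply connected, $\Sigma$ topologically generates this Galois group. The elements of $\Sigma$ lie outside the index-two subgroup $\Pi$. So, for a fixed $s_0\in\Sigma$, the elements $ss_0$ with $s\in\Sigma$ topologically generate $\Pi$.

Choose a place with inertia generator $s_0$. Its decomposition group in $\Gamma$ surjects onto $G_F$ and commutes with $s_0$. Let $\sigma$ lie in this group, and let $s\in\Sigma$. Since the Weierstrass points are rational, $\sigma s\sigma^{-1}=csc^{-1}$ for some $c\in\Pi$. Therefore
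$$[\sigma,ss_0]=[c,s].$$
The right side has class $2\bar c$ in the free $\mathbb Z_2$-module $\Pi^{\rm ab}$. The left side has class in $4\Pi^{\rm ab}$. Hence $c\in\Pi_2$.

The element $s$ acts trivially on $H$, hence on $A$, so $[c,s]\in\Pi_3$. Thus $\sigma$ acts trivially on $Q_3$, and $F_3=F$.

The last assertion of Theorem C follows from Corollary B. ∎

## 6. Explicit curves and prescribed orders

### 6.1 Non-inner derivations from mapping classes

Identify $\Pi$ with the pro-$\ell$ completion of the fundamental group of a complex curve $y^2=f(x)$, based at $\infty$, where $f$ is monic and separable of degree $2g+1$. Let $\mathcal M\subset\operatorname{Aut}(\Pi)$ be the image of the pointed mapping class group. Let $\mathcal B\subset\mathcal M$ be the monodromy group obtained by varying $f$.

We use the following standard description [FM, §§4.4, 9.4]. The generators $\sigma_i$ of the braid group $B_{2g+1}$ act as Dehn twists $t_i$ about a chain of curves $\gamma_1,\dots,\gamma_{2g}$, and these twists generate $\mathcal B$. The element $(t_1t_2)^6$ is the twist about the boundary of a genus-one neighbourhood of $\gamma_1\cup\gamma_2$. We can choose the generators $a_i,b_i$ so that:

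* the classes of $\gamma_1,\gamma_2,\gamma_3$ are $x_1$, $y_1$, $x_1+x_2$, up to sign;
* for a suitable sign, $T=(t_1t_2)^{\pm6}$ conjugates $a_1,b_1$ by $[a_1,b_1]$ and fixes the other generators.

**Proposition 6.1.** *Let $\mathcal G\subseteq\operatorname{Aut}(\Pi)$ be a subgroup and let $n\ge3$. Then $\tau_{n-1}(\mathcal G\cap\mathcal A_{n-1})$ contains a non-inner derivation in each of the following cases.*

1. *$n=3$ and $T\in\mathcal G$.*
2. *The image of $\mathcal G$ in $\operatorname{Aut}(Q_4)$ contains that of $\mathcal B$, and either $n$ is odd or $\ell=2$.*
3. *The image of $\mathcal G$ in $\operatorname{Aut}(Q_4)$ contains that of $\mathcal M$, and $g\ge3$.*

*Proof.* Put $w=[x_1,y_1]=\sum_{i\ge2}[y_i,x_i]\in A_2$. We have $T\in\mathcal A_2$. The derivation $D=\tau_2(T)$ acts as $\operatorname{ad}w$ on $x_1,y_1$ and kills the other letters.

By the word basis in (F2), the letters other than $y_1$ generate a free subalgebra $A'$. It contains $w$, which has degree $0$ in $x_1$ as an element of $A'$. The derivation $D$ preserves $A'$ and its grading by degree in $x_1$. Also $Dw=0$, so
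$$D^mx_1=(\operatorname{ad}w)^mx_1.$$
This element contains the word $(x_2y_2)^mx_1$ with coefficient $\pm1$. In each of its words, $x_1$ occupies an odd position.

(1) Suppose $D=\operatorname{ad}a$ with $a\in A_2$. Then $a$ commutes with $x_2$ and $y_2$. As in the proof of (3.3), $a\in x_2A\cap y_2A=0$. This contradicts $Dx_1\ne0$.

For (2) and (3), put $\mathfrak g_j=\tau_j(\mathcal G\cap\mathcal A_j)$. Then $[\mathfrak g_i,\mathfrak g_j]\subseteq\mathfrak g_{i+j}$. The spaces $\mathfrak g_1$ and $\mathfrak g_2$ depend only on the image of $\mathcal G$ in $\operatorname{Aut}(Q_4)$. In particular $D\in\mathfrak g_2$. For $\eta\in\mathfrak g_j$, put
$$\eta_m=(\operatorname{ad}D)^m\eta\in\mathfrak g_{j+2m}.$$
Since $Dy_2=0$, we have $\eta_m(y_2)=D^m(\eta y_2)$.

An inner derivation maps $y_2$ into $y_2A+Ay_2$. This space is spanned by the basis words that begin or end with $y_2$. So it suffices to find in $\eta_m(y_2)$ a basis word that does neither.

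*Odd $n=2m+3$.* One of $t_3^{\pm1}$ acts on $H$ as the map $\theta$ that adds $x_1+x_2$ to both $y_1$ and $y_2$ and fixes the other letters. Let $\eta=\theta D\theta^{-1}\in\mathfrak g_2$. It kills $x_2$ and $y_2+x_1+x_2$, so
$$\eta y_2=-\eta x_1=-[\,w+[x_1,x_2],\,x_1].$$
The part of $\eta_m(y_2)\in A'$ of degree one in $x_1$ is $-(\operatorname{ad}w)^{m+1}x_1$. It contains $(x_2y_2)^{m+1}x_1$ with coefficient $\pm1$.

*Even $n=2m+2$.* We find $\eta\in\mathfrak g_1$ such that $\eta y_2\in A'$ and its part of degree one in $x_1$ is $\pm[x_1,x_i]$, with $i\in\{2,3\}$.

Suppose $\ell=2$. In suitable standard generators, a twist about a non-separating curve sends $b_1$ to $b_1a_1^{\pm1}$ and fixes the other generators. Hence its square lies in $\mathcal A_1$ and has Johnson image $z\mapsto(\gamma,z)\gamma^2$. Here $\gamma\in H$ is the class of the curve and $(\ ,\ )$ is the intersection form. Taking $\eta=\tau_1(t_3^2)$ gives $\eta y_2=(x_1+x_2)^2$, which works with $i=2$.

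In case (3), use Johnson's theorem [J] that the Johnson image of the Torelli group is $\bigwedge^3H_1$. Here $u\wedge u'\wedge u''$ acts, up to sign, by
$$z\mapsto(u,z)[u',u'']+(u',z)[u'',u]+(u'',z)[u,u'].$$
The element $x_1\wedge x_2\wedge x_3$ gives $\eta y_2=\pm[x_1,x_3]$, which works with $i=3$.

In both cases, the part of $\eta_m(y_2)$ of degree one in $x_1$ is $\pm[(\operatorname{ad}w)^mx_1,x_i]$. The word $(x_2y_2)^mx_1x_i$ occurs in $((\operatorname{ad}w)^mx_1)x_i$ with coefficient $\pm1$. It does not occur in $x_i((\operatorname{ad}w)^mx_1)$, where $x_1$ always occupies an even position. ∎

We apply the proposition as follows. Let $X$ be a pointed curve over a number field $K$, and let $\mathcal G$ be the image of $G_K$ in $\operatorname{Aut}(\Pi)$. If $\tau_{n-1}(\mathcal G\cap\mathcal A_{n-1})$ contains a non-inner derivation, then $K_n\ne K_{n+1}$ by Lemma 4.1(2). Corollary B then gives
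$$\nu(X_{K_n})=n.\tag{6.1}$$
The group $J[\ell]$ is rational over $K_n$.

### 6.2 Proof of Theorem D

We realize $T$ by inertia at $p$, following the local monodromy method of Oda and Asada–Matsumoto–Oda [AMO].

Let $W$ be the ring of Witt vectors of $\bar{\mathbb F}_p$, and let $S=\operatorname{Spec}W[[t]][1/t]$. Since $p\nmid6(g-1)$, the polynomial
$$f_t=(x^3-t)(x^{2g-2}-1)$$
has discriminant $t^2$ times a unit of $W[[t]]$. So $y^2=f_t(x)$ defines a smooth proper family over $S$ with a section at infinity. Since $\ell\ne p$, (F4) applies.

Every finite étale cover of $S$ is tame along $t=0$, because the generic point of that divisor has characteristic zero. By Abhyankar's lemma [SGA1, XIII, 5.3], the connected covers are those obtained by adjoining $t^{1/e}$ with $p\nmid e$.

Consider two points of $S$:

* $\operatorname{Spec}W[1/p]\to S$, given by $t\mapsto N$;
* $\operatorname{Spec}\mathbb C((t))\to S$, given by an embedding $W\subset\mathbb C$.

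In both, $t$ maps to a uniformizer, so all these covers stay connected. Both points therefore induce surjections onto $\pi_1(S)$. Consequently, under a suitable identification of the groups $\Pi$, the image of inertia at $p$ for $X_N$ contains the topological monodromy of $y^2=f_t(x)$ around $t=0$.

A small loop around $t=0$ rotates the three roots of $x^3-t$ through $2\pi/3$ and fixes the other roots. Up to conjugacy and inversion, this braid is $\sigma_1\sigma_2$. Taking its sixth power, we may assume that the image of $G_{\mathbb Q}$ contains $T$.

By Proposition 6.1(1) and (6.1), $X_N$ has an essential triple product over the third field of its tower. By Theorem C, that field is $\mathbb Q(J[\ell^*])$. ∎

### 6.3 Proof of Theorem E

*Necessity in (1).* Let $\ell$ be odd, and let $X$ be hyperelliptic over a number field or finite field, with rational $J[\ell]$. By Theorem C and Corollary B, $\nu(X)=d(X)$ is finite and odd.

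*Existence in (1).* Let $S\subset\mathbb A^{2g+1}_{\mathbb Q}$ be the space of monic separable polynomials $f$ of degree $2g+1$. The family $y^2=f(x)$ gives a homomorphism $\pi_1(S)\to\operatorname{Aut}(Q_4)$. Its image is finite and contains the image of $\mathcal B$.

By Hilbert's irreducibility theorem [S, Chapter 3], $G_{\mathbb Q}$ has this same image for all $f\in S(\mathbb Q)$ outside a thin set. For each such $f$, Proposition 6.1(2) and (6.1) apply to all admissible $n$ at once. These $f$ are Zariski dense, so they give infinitely many geometric isomorphism classes.

*Existence in (2).* Let $S/\mathbb Q$ be the smooth, geometrically connected variety of pointed, tricanonically embedded curves of genus $g$. It is a torsor over the moduli stack of pointed curves under a projective linear group. That group is connected, so the topological monodromy group of the universal family over $S$ is $\mathcal M$.

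Let $\tilde S\to S$ be the connected Galois cover defined by the kernel of $\pi_1(S)\to\operatorname{Aut}(Q_4)$. After shrinking, $S$ is finite étale over an open subset of an affine space over $\mathbb Q$. Apply Hilbert's theorem to the composite cover of this open subset by $\tilde S$. This gives a Zariski dense set of closed points of $S$ over which the fibre of $\tilde S$ is connected.

At such a point, the Galois group of the residue field maps onto the image of $\pi_1(S)$ in $\operatorname{Aut}(Q_4)$. So Proposition 6.1(3) and (6.1) apply for all $n\geq3$. Density again gives infinitely many geometric isomorphism classes.

*Finite fields.* Take $X/K$ as above with $K_n\ne K_{n+1}$. By Chebotarev's theorem, a positive proportion of the primes $\mathfrak q$ of $K_n$ do not split completely in $K_{n+1}$. Discard the finitely many that divide $\ell$ or at which $X$ has bad reduction.

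For the remaining primes, specialization identifies the groups $\Pi$ of $X$ and of its reduction. It also identifies the outer action of the decomposition group with that of the Galois group of the residue field. The reduction therefore has depth exactly $n$. It has rational $\ell$-torsion, it is hyperelliptic if $X$ is, and it has $\nu=n$ by Corollary B. ∎
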